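\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Reeb Components and Conformally Flat Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ein}{\mathsf{Ein}^{n}}
\newcommand{\hEin}{\widehat{\mathsf{Ein}}{}^{n}}
\newcommand{\tEin}{\widetilde{\mathsf{Ein}}{}^{n}}
\newcommand{\tM}{\widetilde{M}}
\renewcommand{\v}[1]{\mathbf{#1}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\begin{abstract}
A connected sum of conformally flat Riemannian manifolds is conformally flat. We find an obstruction in Lorentzian signature, in every dimension $n\geq3$ and for arbitrary holonomy. If the universal cover of a closed conformally flat spacetime has more than one end, then either it is the Einstein cylinder, or the spacetime contains two explicit causal traps, analogous to the Reeb components of a foliation. In particular, a null complete closed conformally flat Lorentzian $3$-manifold is aspherical or covered by $S^2\times\R$. With no completeness assumption, a closed Lorentzian similarity manifold is a Hopf manifold or has a one-ended fundamental group.
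\end{abstract}
\maketitle

\section{Introduction}

Conformally flat Lorentzian manifolds are locally modeled on the Einstein universe $\Ein$. Frances \cite{Frances} built closed examples from Lorentzian Kleinian groups. Crooked surfaces bound fundamental domains for groups of this kind \cite{CFL}, and Burelle--Charette--Francoeur--Goldman \cite{BCFG} determined when two crooked surfaces are disjoint. Behind these constructions is a topological question: which closed manifolds can be modeled on $\Ein$?

The first operation to test is connected sum, which preserves the class of conformally flat Riemannian manifolds \cite{Kulkarni}. Under strong hypotheses on the holonomy, Lorentzian manifolds are known to be more rigid. Closed manifolds of constant curvature are complete, by Carri\`ere \cite{Carriere} and Klingler \cite{Klingler}, and Lee--Melnick \cite{LM} classified the structures with unipotent holonomy. In general, however, the holonomy need not be discrete and the developing map need not be a covering.

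Novikov \cite{Novikov} showed that a transversely oriented codimension one foliation of a closed orientable $3$-manifold with $\pi_2\neq0$ has a Reeb component, unless its leaves are spheres. Our main result has the same form. A \emph{future Reeb component} of a time-oriented Lorentzian manifold is a compact topological submanifold $Z$ of codimension zero, with nonempty boundary, with the following two properties. First, every future timelike curve starting in $Z$ immediately enters the interior of $Z$ and stays there. Second, this interior is conformally equivalent to $\Omega/\langle\delta\rangle$, where
\begin{itemize}
\item $\Omega$ is the complement of the closed past cone of the origin in $\R^{n-1,1}$, and $\delta$ is a linear similarity whose eigenvalues have modulus less than $1$; or
\item $\Omega=\R^{n-1,1}$, and $\delta$ is an affine similarity.
\end{itemize}
Reversing time defines \emph{past Reeb components}. The Hopf manifold $(\R^{n-1,1}\sm\{0\})/(x\sim 2x)$ has one of each.

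\begin{thm}\label{main}
Let $M$ be a closed, time-oriented, conformally flat Lorentzian manifold of dimension $n\geq3$. At least one of the following holds:
\begin{enumerate}
\item The universal cover $\tM$ has one end. For $n=3$, this means that $M$ is aspherical.
\item $\tM$ is conformally equivalent to $\tEin=S^{n-1}\times\R$.
\item $M$ contains a future Reeb component with a future-incomplete null geodesic, and a past Reeb component with a past-incomplete null geodesic.
\end{enumerate}
\end{thm}

A Lorentzian manifold is \emph{totally vicious} if every point lies on a closed timelike curve.

\begin{cor}\label{prime}
Let $M$ be a closed conformally flat Lorentzian manifold of dimension $n\geq3$ which is null complete or totally vicious. Then $\pi_1(M)$ has one end, or $M$ is a quotient of $\tEin$. Hence $M$ is not a connected sum of two manifolds with nontrivial fundamental groups, unless both groups have order $2$. If $n=3$, then $M$ is aspherical or covered by $S^2\times\R$.
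\end{cor}

The source of Theorem \ref{main} is an extension theorem for the developing map $D:\tM\to\tEin$. It says that Reeb components are the only way for $\tM$ to have a spacelike boundary.

\begin{thm}\label{extension}
Let $M$ be as in Theorem \ref{main}, and let $p$ be a point of a smooth spacelike hypersurface in $\tEin$. Let $s$ be a continuous section of $D$, defined near $p$ on the open future side of the hypersurface. Then $s$ extends continuously to $p$, unless $M$ contains a future Reeb component with a future-incomplete null geodesic.
\end{thm}

Our last result removes the hypotheses of Corollary \ref{prime} when the developing image misses a light cone. This case includes all \emph{Lorentzian similarity manifolds}, the affine manifolds whose coordinate changes are similarities of Minkowski space. These were studied by Kamishima \cite{Kamishima} under completeness or solvability assumptions.

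\begin{thm}\label{similarity}
Let $M$ be a closed conformally flat Lorentzian manifold of dimension $n\geq3$ whose developing image lies in a Minkowski patch $E$. Then $\tM$ has one end, or $D$ is a diffeomorphism onto the complement of a point in $E$. In particular, a closed Lorentzian similarity $3$-manifold is aspherical or a Hopf manifold.
\end{thm}

These results do not settle the connected sum problem completely. We do not know whether $\pi_1(M)$ can have infinitely many ends in case (3) of Theorem \ref{main}, when the developing image meets every light cone.

The closest earlier work is due to Choi \cite{Choi}. He proved that a closed affine $3$-manifold is prime if it contains no \emph{toral $\pi$-submanifold}, a special kind of solid torus or solid Klein bottle. Section \ref{sec:sim} uses his method of merging half-spaces. The idea of pulling a boundary point back to a compact set by deck transformations comes from Fried \cite{Fried} and Carri\`ere \cite{Carriere}. Futures of points in globally hyperbolic conformally flat spacetimes are studied by Sma\"{\i} \cite{Smai}. Here we assume neither an affine structure nor global hyperbolicity, and the main work is to show that the stabilizer of a trap is cyclic (\S\ref{sec:stab}).

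\section*{Notations and terminology}

Manifolds are connected and $n\geq3$. We write $x\ll y$ when a future timelike curve runs from $x$ to $y$. The chronological and causal futures and pasts are $I^\pm$ and $J^\pm$, and
\[I(x,y):=I^+(x)\cap I^-(y),\qquad J(x,y):=J^+(x)\cap J^-(y).\]
A \emph{future set} is a set $U$ with $I^+(U)\subset U$. Its boundary is locally a Lipschitz graph \cite[Chapter 14]{ONeill}. In a vector space with chosen coordinates, $|\cdot|$ is the Euclidean norm.

\section{Einstein geometry}

We collect the facts about the model space that the proofs use. General references are \cite{Primer,Frances}.

\subsection{Minkowski patches}

Write $\v u\cdot\v v$ for the bilinear form of $\R^{n,2}$. The space $\hEin$ of null rays is a double cover of $\Ein$. Its universal cover is $\tEin=S^{n-1}\times\R$, with the conformal class of $g_{S^{n-1}}-d\tau^2$. Every conformal transformation of $\tEin$ descends to an element of $\mathsf O(n,2)$ acting on $\hEin$, and we use the same letter for both.

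Let $\v q\neq0$ be a null vector. A \emph{Minkowski patch} with vector $\v q$ is a component $E\subset\tEin$ of the preimage of $\{\v v\cdot\v q<0\}$. It is a conformal copy of Minkowski space, on which its stabilizer acts by similarities. It has the form $I(b^-,b^+)$, so it is causally convex. Any future cone $I^+(x)\cap E$ with $x\in E$ determines $b^+$, and hence $E$. Exactly three points of $\overline E$ lie over $\pm\v q$. We call them the \emph{vertices}. They are fixed by the time-preserving similarities of $E$.

Represent $x\in E$ by the null vector $\hat x$ with $\hat x\cdot\v q=-1$. For $z\ll w$ in $E$, the Lorentzian distance of the flat metric satisfies $d(z,w)^2=2\,\hat z\cdot\hat w$. Let $E_0$ be another patch, with vector $\v q_0$, representatives $\hat x_0$ and distance $d_0$. On $E\cap E_0$,
\begin{equation}\label{eq:dist}
d(z,w)^2=\frac{d_0(z,w)^2}{\varphi(z)\varphi(w)},\qquad\text{where }\varphi(x):=-\hat x_0\cdot\v q.
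\end{equation}
In linear coordinates on $E_0$, the function $\varphi$ has the form $\alpha+\beta\cdot x+\kappa\,x\cdot x$.

\begin{lem}\label{chart}
Suppose that $p\in\overline E$ is not a vertex, and that $E$ contains all points of $I^+(p)$ near $p$. There is a patch $E_0\ni p$ such that, on each bounded subset of $E_0$,
\[\varphi(z)\,d(z,w)^2\leq \mathrm{const}\cdot|w-z|\qquad\text{for }z\ll w\text{ in }E\cap E_0.\]
\end{lem}
\begin{proof}
If $p\in E$, take $E_0=E$. Otherwise a vector $\v p$ representing $p$ lies in $\v q^\perp\sm\R\v q$. Null vectors span $\v q^\perp$, so we can choose $\v q_0\in\v q^\perp$ null with $\v p\cdot\v q_0<0$. Let $E_0$ be the corresponding patch containing $p$, with origin $p$. Then $\varphi$ is a null linear form, positive on the future cone. Complete $u=\varphi$ to coordinates in which the metric is $|dy|^2-du\,dv$. As $\varphi(z)>0$, we have $d_0(z,w)^2\leq\varphi(w)\,(v(w)-v(z))$. Now apply \eqref{eq:dist}.
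\end{proof}

\subsection{Contracting sequences}

A sequence $\gamma_k$ of conformal transformations \emph{contracts} a patch $E$ to a point $p$ if $\gamma_k\to p$ locally uniformly on $E$ and the matrices $\gamma_k/\|\gamma_k\|$ converge to $\v v\mapsto-(\v v\cdot\v q)\,\v p$, where $\v p$ represents $p$. The next lemma belongs to the dynamics described in \cite{Frances}.

\begin{lem}\label{contract}
\begin{enumerate}
\item If $\gamma_k\to p$ on a nonempty connected open set $\Omega$, then a subsequence contracts some patch $E\supset\Omega$ to $p$.
\item Suppose that the $\gamma_k$ preserve $E$ and contract it to $p\in E_0$. Then $\varphi(\gamma_ky)/\varphi(\gamma_ky')\to1$ for all $y,y'\in E$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $\gamma_k/\|\gamma_k\|\to T\neq0$. If $\v v$ represents a point of $\Omega$, then $T\v v\in\R_{\geq0}\v p$. Such vectors span $\R^{n,2}$, so $T\v v=-(\v v\cdot\v q)\v p$ for some $\v q\neq0$. Since $T$ is singular, $\|\gamma_k\|\to\infty$. Taking adjoints for the bilinear form, $\gamma_k\gamma_k^*=1$ gives $TT^*=0$, so $\v q$ is null.

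The function $\v v\cdot\v q$ is nonpositive over $\Omega$, and on the null cone it changes sign near each of its zeros. It is therefore negative over $\Omega$, and $\Omega$ lies in a patch $E$ with vector $\v q$. The maps $\gamma_k|_E$ converge locally uniformly to $p$ after projection to $\hEin$. As $E$ is connected and they converge to $p$ on $\Omega$, the same holds in $\tEin$.

(2) Write $\gamma_k\v q=c_k\v q$. The representative of $\gamma_ky$ in $E$ is $c_k\gamma_k\hat y=c_k\|\gamma_k\|(\v p+o(1))$. Its product with $-\v q_0$ is $1/\varphi(\gamma_ky)$, and the leading term does not depend on $y$.
\end{proof}

\subsection{Developing maps}

From now on $M$ is as in Theorem \ref{main}, and $\Gamma=\pi_1(M)$. Liouville's theorem gives a conformal local diffeomorphism $D:\tM\to\tEin$, which we take to preserve time orientation. It is equivariant for the holonomy action of $\Gamma$, and we use the same letter for a deck transformation and its holonomy.

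A \emph{lift} of a subset of $\tEin$ is a continuous section of $D$ over it, or the image of such a section. We constantly use the fact that \emph{two lifts of a connected set which agree at one point are equal}.

\section{Traps and punctures}

In this section we show that a failure of extension in Theorem \ref{extension} produces a region of $\tM$ whose future looks like that of Minkowski space.

\subsection{Traps}

A point $y\in\tM$ is \emph{conical} if there is a patch $E\ni Dy$ such that $D$ maps $I^+(y)$ bijectively onto $I^+(Dy)\cap E$. Every point of $I^+(y)$ is then conical, with the same patch. Two conical points are \emph{equivalent} if their futures meet. This relation is transitive, because any two future cones in Minkowski space meet. A \emph{trap} is the union of the sets $I^+(y)$ over an equivalence class.

A trap $U$ is a connected open future set with a well-defined patch $E$, and distinct traps are disjoint. The stabilizer $\Gamma_U$ of $U$ acts on $E$ by similarities.

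\begin{lem}\label{traps}
The map $D$ is injective on $\overline U$. The quotient $\overline U/\Gamma_U$ is compact and embeds in $M$. The group $\Gamma_U$ is finitely generated.
\end{lem}
\begin{proof}
Suppose that $y,y'\in U$ have the same image. Their futures are lifts of the same cone, and they meet, so they coincide. Taking a limit at the apex gives $y=y'$. Since $I^+(\overline U)\subset U$, approaching from the future extends injectivity to $\overline U$.

If $z\ll z'$, every trap which meets the neighborhood $I^-(z')$ of $z$ contains $z'$. So each point of $\tM$ has a neighborhood meeting at most one trap. It follows that $\overline U/\Gamma_U$ embeds as a closed subset of $M$. Finally, a group acting properly and cocompactly on a connected locally compact space is finitely generated.
\end{proof}

We often identify $U$ with $D(U)\subset E$.

\subsection{Punctures}

An \emph{initial puncture} is a pair $(p,s)$ as in Theorem \ref{extension} such that $s$ does not extend continuously to $p$. Reversing time defines \emph{final punctures}.

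For an initial puncture, $s(z)$ leaves every compact set as $z\to p$. Indeed, near an accumulation point a local inverse of $D$ would agree with $s$ on the future half of a small ball, and would extend $s$.

Take any patch $E_0\ni p$. Choose Lorentz coordinates $(x,t)$ centered at $p$, with $\{t=0\}$ tangent to the spacelike hypersurface. After rescaling, $s$ is defined on
\[W:=\{(x,t)\mid |x|\leq2t,\ 0<t\leq1\}.\]
This cone is wider than the light cone. The sets $K_r:=s(W\cap\{t\geq r\})$ are compact for $r>0$.

\begin{prop}\label{blowup}
Let $(p,s)$ be an initial puncture. There is a trap $U$ containing $s(z)$ for all $z\in I^+(p)$ near $p$. Some sequence $\delta_k\in\Gamma_U$ contracts the patch of $U$ to $p$.
\end{prop}
\begin{proof}
Put $x_k=s(0,1/k)$. Since $M$ is compact, we may assume that $\gamma_k^{-1}x_k\to x$ for some $\gamma_k\in\Gamma$. The $\gamma_k$ leave every finite set.

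Let $L\subset I^+(x)$ be compact and let $0<r\leq1$. There is a compact set $L'$ containing future timelike curves from $\gamma_k^{-1}x_k$ to every point of $L$, for all large $k$. By properness, $\gamma_kL'$ misses $K_r$ for large $k$. A future timelike curve from $x_k$ remains in $s(W)$ until it reaches $K_r$. Therefore
\[\gamma_kL\subset s(W\cap\{t<r\})\qquad\text{for large }k.\]
Consequently $D$ is injective on $I^+(x)$, and $\gamma_k\to p$ on $D(I^+(x))$. By Lemma \ref{contract} we may assume that $\gamma_k$ contracts a patch $E'\supset D(I^+(x))$ to $p$.

Let $y\in I^+(x)$, and let $c$ be a compact future timelike segment in $E'$ starting at $Dy$. For large $k$, the curve $\gamma_kc$ starts in $W$ and stays near $p$, so it lies in $W$. Then $\gamma_k^{-1}s(\gamma_kc)$ lifts $c$ and starts at $y$. Thus $D(I^+(y))=I^+(Dy)\cap E'$. Every point of $I^+(x)$ is therefore conical, and $I^+(x)$ lies in a trap $U'$.

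Each point of $s(W\cap I^+(p))$ is in the future of $\gamma_ky$ for all large $k$. So the traps $\gamma_kU'$ coincide for $k\geq k_0$. Call this trap $U$, and put $\delta_k=\gamma_k\gamma_{k_0}^{-1}$.
\end{proof}

We say that the puncture is \emph{attached} to $U$.

\section{The trap of a puncture}\label{sec:stab}

We now prove Theorem \ref{extension}. Fix an initial puncture $(p,s)$, with trap $U$, patch $E=I(b^-,b^+)$ and sequence $\delta_k$ as in Proposition \ref{blowup}. The point $p$ may lie on the boundary of $E$.

If $p$ is not a vertex of $E$, choose $E_0$ as in Lemma \ref{chart}. Rescale its coordinates so that $W\subset I^-(b^+)$, and put $a:=(0,1)$. Conditions on $t$ always refer to points of $E_0$. On $W\cap I^+(p)$, the map $s$ is the inverse of $D|_U$.

For fixed $r>0$ and all $z\in U$ close enough to $p$, we have
\begin{equation}\label{eq:slab}
I^+(z)\cap\{t\leq1\}\subset U,\qquad I^+(z)\cap\{r\leq t\leq1\}\subset K_r.
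\end{equation}
The first inclusion holds because the set lies in $I^-(b^+)$. For the second, the set is convex, lies in $W$ and meets $I^+(p)$, so its lift in $U$ is given by $s$.

\subsection{A fixed point}

The idea is that conjugation does not change the scale factor of a similarity. This prevents the conjugates $\delta_k\eta\delta_k^{-1}$ from moving a cross-section of $W$ far away.

\begin{prop}\label{fixed}
The group $\Gamma_U$ fixes $p$.
\end{prop}
\begin{proof}
We may assume that $p$ is not a vertex. Fix $y\in U$ and $\eta\in\Gamma_U$, and let $\chi$ be the factor by which $\eta$ multiplies $d$. Put
\[y_k=\delta_ky,\qquad y_k'=\delta_k\eta y,\qquad\eta_k=\delta_k\eta\delta_k^{-1},\qquad\varepsilon_k=\varphi(y_k).\]
Both $y_k$ and $y'_k$ tend to $p$. The map $\eta_k$ sends $y_k$ to $y'_k$ and multiplies $d$ by $\chi$.

Let $z_k$ be either $y_k$ or $y'_k$. By Lemma \ref{contract}, $\varphi(z_k)/\varepsilon_k\to1$. By Lemma \ref{chart}, there is a constant $C$ such that, for each $r\in(0,1]$ and all large $k$,
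\begin{equation}\label{eq:upper}
\varepsilon_k\,d(z_k,w)^2\leq Cr\qquad\text{for }w\in I^+(z_k)\cap\{t\leq r\}.
\end{equation}
By \eqref{eq:dist},
\begin{equation}\label{eq:lower}
\varepsilon_k\,d\big(z_k,(0,r)\big)^2\longrightarrow m(r):=r^2/\varphi(0,r)>0.
\end{equation}
Choose $0<r_2<r_1<1$ with
\[\chi^2Cr_1<m(1),\qquad Cr_2<\chi^2m(r_1).\]
Let $k$ be large, and let $P=I^+(y_k)\cap\{t\leq r_1\}$. Its frontier in $I^+(y_k)$ is the disc $\Sigma=I^+(y_k)\cap\{t=r_1\}$.

The first inequality, with \eqref{eq:upper} and \eqref{eq:lower}, shows that $a\notin\eta_kP$. The segment from $y_k'$ to $a$ begins in $\eta_kP$, so it crosses $\eta_k\Sigma$. Thus $\eta_k\Sigma$ meets $I^+(y'_k)\cap\{t\leq1\}$. The second inequality shows that the point $\eta_k(0,r_1)\in\eta_k\Sigma$ lies outside $I^+(y'_k)\cap\{t\leq r_2\}$. Since $\eta_k\Sigma$ is a connected subset of $I^+(y'_k)$, it meets $I^+(y'_k)\cap\{r_2\leq t\leq1\}$. By \eqref{eq:slab},
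\[\eta_kK_{r_2}\cap K_{r_2}\neq\emptyset.\]
By properness, $\eta_k$ takes finitely many values.

Pass to a subsequence along which $\delta_k\eta\delta_k^{-1}$ is a constant $\eta'$, for every $\eta$ in a finite generating set of $\Gamma_U$. Then
\[\eta'p=\lim\eta'\delta_ky=\lim\delta_k\eta y=p.\]
The elements $\eta'$ generate $\delta_k\Gamma_U\delta_k^{-1}=\Gamma_U$.
\end{proof}

\subsection{The stabilizer}

The cone $U_p:=I^+(p)\cap E$ lies in $U$, and it is $\Gamma_U$-invariant by Proposition \ref{fixed}. Fix $k$ so large that $\gamma:=\delta_k$ satisfies $\gamma a\in I(p,a)$. The set
\[A:=s\big(J(p,a)\sm I^-(\gamma a)\big)\]
is compact, since $I^-(\gamma a)$ is a neighborhood of $p$.

\begin{lem}\label{cyclic}
We have $\gamma^ja\to p$ as $j\to+\infty$, and $U_p\subset\bigcup_{j\in\Z}\gamma^jA$. The group $\Gamma_U$ is infinite cyclic, with a generator $\delta$ such that $\delta^ja\to p$.
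\end{lem}
\begin{proof}
The points $\gamma^ja$, $j\geq0$, form a decreasing timelike chain in $J(p,a)$, so they converge. If the limit were not $p$, the orbit $\gamma^js(a)=s(\gamma^ja)$ would converge in $\tM$. So the limit is $p$.

For $z\in I(p,a)$ there is therefore a largest $j$ with $z\ll\gamma^ja$, and then $z\in\gamma^jA$. Conversely, $U_p\cap A\subset\gamma^{-1}I(p,a)$. Hence
\[\bigcup_{j\in\Z}\gamma^jI(p,a)=U_p\cap\bigcup_{j\in\Z}\gamma^jA.\]
The left side is open, and the right side is closed in $U_p$ by properness. Both equal the connected set $U_p$.

Every coset of $\langle\gamma\rangle$ in $\Gamma_U$ now contains an element sending $a$ into $A$, so $\langle\gamma\rangle$ has finite index. As an open future set in Minkowski space, $U$ is homeomorphic to $\R^n$. The group $\Gamma_U$ acts freely on it, so it is torsion-free, and hence infinite cyclic. Let $\delta$ be the generator of which $\gamma$ is a positive power. It fixes $p$, so $\delta^ja\to p$.
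\end{proof}

\begin{cor}\label{unique}
If an initial puncture at a point $w\ll a$ is attached to $U$, then $w=p$. If $p\in E$, then $\delta$ is a linear map of $E$, with origin $p$, whose eigenvalues have modulus less than $1$.
\end{cor}
\begin{proof}
By Proposition \ref{blowup}, a sequence of powers $\delta^{m_k}$ contracts $E$ to $w$. For large $m$ we have $\delta^ma\ll a$, that is, $a\ll\delta^{-m}a$. Since $\delta^{m_k}a\to w\ll a$, it follows that $m_k\to+\infty$, and so $w=p$. If $p\in E$, then $\delta^{m_k}\to0$ as linear maps.
\end{proof}

\subsection{The shape of the trap}

\begin{prop}\label{shape}
$D(U)=E\sm J^-(p)$. In particular, $D(U)=E$ if $p\notin E$.
\end{prop}
\begin{proof}
If $E$ meets $J^-(p)$, then $p\in E$ by causal convexity. If moreover the open future set $D(U)$ met $J^-(p)$, it would contain $p$, and $s(0,r)$ would converge as $r\to0$. Thus $D(U)\subset E\sm J^-(p)$.

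Conversely, let $z\in E\sm J^-(p)$ and put $z_k=\delta_kz$. Then $z_k\to p$ and $p\notin J^+(z_k)$. For large $k$, the part of the truncated cone $T=J^+(z_k)\cap\{t\leq1\}$ where $t\geq\frac14$ lies in $W$. Starting from $s$ on the top of $T$, lift each vertical segment downward as far as possible. This gives a lift of a relatively open subset of $T$, equal to $s$ where $t\geq\frac14$. Let $F$ be the compact set of points not reached.

Suppose that $F$ meets $I^+(z_k)$, and let $w\in F$ maximize $d_0(z_k,\cdot)$. The level set through $w$ is a spacelike hyperboloid. Its future side in $T$ is lifted, and the lift of the vertical segment above $w$ has no endpoint. So there is an initial puncture at $w$. For large $k$ we have $w\ll a$, and the lifted segment from $w$ to $a$ ends at $s(a)\in U$. The puncture is therefore attached to $U$. By Corollary \ref{unique}, $w=p$, which contradicts $p\notin J^+(z_k)$.

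Thus $I^+(z_k)\cap\{t\leq1\}$ lifts. Applying $\delta_k^{-1}$ gives a lift of the diamond $I(z,\delta_k^{-1}a)$ which lies in $U$ near the upper tip. It agrees with $U$ over the whole intersection of the diamond with $D(U)$, since that intersection is connected. Along a subsequence these diamonds increase and exhaust $I^+(z)\cap E$. We obtain a lift $Y$ of this cone which meets $U$.

We claim that $Y$ is a future set. Otherwise some compact future timelike curve $c$ starts in $Y$ and leaves all the lifted diamonds. For large $k$, the curve $\delta_kc$ then meets the lift of $I^+(z_k)\cap\partial I^-(a)$, which lies in $K_{1/4}$. This contradicts properness.

The points of $Y$ are therefore conical, and $Y\subset U$. Every point of the open set $E\sm J^-(p)$ lies in the future of another such point $z$, so the proposition follows.
\end{proof}

\subsection{An incomplete geodesic}

Let $g$ be the lift to $\tM$ of any metric in the conformal class of $M$.

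\begin{lem}\label{incomplete}
Some null geodesic of $g$ starting in $U$ is future-incomplete.
\end{lem}
\begin{proof}
Let $\sigma$ be the segment from $\gamma a$ to $a$. The arcs $\gamma^j\sigma$, $j\geq0$, form a timelike curve in $J(p,a)$, which has finite Euclidean length in $E_0$. So at almost every point $y$ of $\sigma$, the tangent vector $\xi$ satisfies
\[\sum_{j\geq0}|d\gamma^j(\xi)|<\infty.\]
Let $c$ be a maximal future null geodesic of $g$ from such an interior point $y$. It lies in $U_p\cap I^+(\gamma a)$. By Lemma \ref{cyclic}, it is covered by the sets $\gamma^{-j}A$ with $j\geq0$.

Each $c_j=\gamma^jc$ is a null geodesic of $g$. A conformal change of metric reparametrizes null geodesics and preserves their momenta. Hence the covector $\pi_j=g(\dot c_j,\cdot)$ is constant in the coordinates of $E_0$. On the compact set $A$, the conformal factor between $g$ and the flat metric of $E_0$ is bounded. So $c_j$ spends affine time at most $\mathrm{const}/|\pi_j|$ in $A$.

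Now $\pi_j(d\gamma^j(\xi))=\pi_0(\xi)\neq0$, so $1/|\pi_j|\leq\mathrm{const}\cdot|d\gamma^j(\xi)|$. Summing over $j$ bounds the affine length of $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
If $s$ does not extend, let $U$ be the trap of the puncture. By Lemma \ref{traps}, $Z=\overline U/\Gamma_U$ is a compact topological submanifold of $M$, and $I^+(\overline U)\subset U$. Its interior $U/\langle\delta\rangle$ has the required form by Corollary \ref{unique} and Proposition \ref{shape}. Its boundary is nonempty, since a closed aspherical $n$-manifold cannot have fundamental group $\Z$. Lemma \ref{incomplete} provides the geodesic.
\end{proof}

\section{Ends of the universal cover}

We deduce Theorem \ref{main} by sweeping $\tM$ from the future to the past, as in continuity proofs of Hartogs' theorem. Write $\tau$ also for the pullback to $\tM$ of the time coordinate of $\tEin$. Let $S_c=\{\tau=c\}\subset\tM$, and let $\Phi_r$ be the local flow of the pullback of $\partial_\tau$. Since $\tau$ has no maximum, $\tM$ is noncompact.

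\begin{lem}\label{flow}
Suppose that there is no initial puncture, and let $Q$ be open in $S_c$. If $\Phi_{-r}$ is defined on $Q$ for $0\leq r<\varepsilon$, then so is $\Phi_{-\varepsilon}$.
\end{lem}
\begin{proof}
Near $y\in Q$, the flow gives a lift of a cylinder $B\times(c-\varepsilon,c]$, where $B$ is a disc in $S^{n-1}$. The bottom of the cylinder is spacelike, so the lift extends to the point below $Dy$.
\end{proof}

\begin{prop}\label{ends}
If there is no initial puncture, then $\tM$ has one end or $D$ is a diffeomorphism onto $\tEin$.
\end{prop}
\begin{proof}
Suppose first that some $S_c$ has a compact component $S$. It covers $S^{n-1}$, so it maps diffeomorphically onto it. By Lemma \ref{flow} and compactness, $\Phi_r$ is defined on $S$ for all $r\leq0$. If the flow of $S$ stopped at a finite positive time, there would be a final puncture. By Proposition \ref{blowup} with time reversed, the past of some point $\Phi_r(y)$, $y\in S$, would develop into a patch. This is impossible, because $\tau$ is bounded on a patch and is unbounded below on that past. So all of $\tEin$ lifts, and $D$ is a diffeomorphism.

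Suppose now that no $S_c$ has a compact component. Let $f$ be a smooth function on $\tM$ such that $K=\operatorname{supp}df$ is compact. It suffices to show that $f$ is constant outside a compact set.

Call $c$ \emph{good} if there is a locally constant function $h$ on $\{\tau\geq c\}$ such that $f-h$ has compact support there. Such an $h$ is unique, because $\tau$ would attain a maximum on a nonempty compact open subset of $\{\tau\geq c\}$. Every large $c$ is good, with $h=f$. We claim that every $c$ is good.

Otherwise let $c_0$ be the infimum of the good values. By uniqueness, $h$ is defined on $\{\tau>c_0\}$. Using flow boxes, extend it to a locally constant function on $\{\tau\geq c_0\}$. Choose $\varepsilon>0$ so that $\Phi_r$ is defined on $K$ for $|r|\leq2\varepsilon$. Put $c_1=c_0+\varepsilon$ and
\[K'=\bigcup_{|r|\leq\varepsilon}\Phi_r(K),\qquad Q=\{y\in S_{c_1}\sm K'\mid f(y)\neq h(y)\}.\]
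Since $f-h$ is locally constant off $K$ and $c_1$ is good, $Q$ is open in $S_{c_1}$ and $Y=Q\cup(K'\cap S_{c_1})$ is compact.

A downward flow line from $Q$ misses $K$ for times $r<\varepsilon$, so $f-h$ is a nonzero constant along it. Above any level $c>c_0$ it therefore stays in a compact set. It thus exists for all $r<\varepsilon$, and by Lemma \ref{flow} for $r=\varepsilon$ as well. Hence
\[Y'=\bigcup_{0\leq r\leq\varepsilon}\Phi_{-r}(Y)\]
is defined and compact. Now take a point with $c_0\leq\tau\leq c_1$ and $f\neq h$. Its upward flow line either meets $K$ within time $\varepsilon$, or stays in the support of $f-h$ and reaches $Y$. So the point lies in $K'\cup Y'$. This shows that $c_0$ is good.

Let $N$ be a relatively compact open subset of $S_{c_0}$ containing its intersections with $K$ and with the support of $f-h$. For small $\varepsilon'$, the downward flow box of height $\varepsilon'$ over $\overline N$ exists, and the box over $N$ contains $K\cap\{c_0-\varepsilon'\leq\tau\leq c_0\}$. Extend $h$ to be constant along flow lines in the box, and equal to $f$ on the rest of the slab. Then $c_0-\varepsilon'$ is good. This contradiction proves the claim.

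Finally take $c$ below $\tau(K)$. On $S_c$, the function $f-h$ is locally constant with compact support, so it vanishes. Extending $h$ by $f$ on $\{\tau\leq c\}$ gives a locally constant function on $\tM$. This function is constant, and it equals $f$ outside a compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) and (2) fail, Proposition \ref{ends} gives an initial puncture, and with time reversed it gives a final puncture. Theorem \ref{extension} then gives (3).

When $n=3$, Poincar\'e duality gives $H_2(\tM)\cong H^1_c(\tM)$. As $\tM$ is simply connected and noncompact, this group vanishes exactly when $\tM$ has one end. Also $H_3(\tM)=0$. By Hurewicz's theorem, having one end is equivalent to being contractible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
Pass to the time-oriented cover. No closed timelike curve meets the boundary of a Reeb component, so either hypothesis excludes case (3) of Theorem \ref{main}. Hence $\pi_1(M)$ has at most two ends. A free product of two nontrivial finitely generated groups has infinitely many ends, unless both have order $2$.
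\end{proof}

\section{Lorentzian similarity manifolds}\label{sec:sim}

In this section we specialize to a developing image contained in one patch, and prove Theorem \ref{similarity}. We may assume that $M$ is time-oriented and that $\tM$ has more than one end. By Proposition \ref{ends} there is an initial puncture $p$. Let $U$, $E$ and $\delta$ be as in \S\ref{sec:stab}.

The patch containing $D(\tM)$ must be $E$. Indeed, its vector defines a function $\alpha+\beta\cdot x+\kappa\,x\cdot x$ on $E$ which is positive on $E\sm J^-(p)$. This set contains an open family of complete null lines. The function is affine on each of them, hence constant on each, and so $\beta=0$ and $\kappa=0$. The same applies to every translate of $U$, so $\Gamma$ preserves $E$.

If $p\notin E$, then $U$ is a lift of all of $E$, so $U=\tM$, which has one end. Thus $p\in E$, and we take $p=0$.

\subsection{Half-spaces}

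For an open affine half-space $H\subset E$, the set $H\sm J^-(0)$ is nonempty and connected. To see this, slice by hyperplanes parallel to $\partial H$: in dimension at least $2$, a closed convex set containing no line has connected complement. Call $H$ \emph{admissible} if it has a lift which meets $U$. That lift then agrees with $U$ over $H\sm J^-(0)$. Let $V\supset U$ be the union of these lifts. It is $\delta$-invariant.

\begin{lem}\label{proper}
The map $D$ is injective on $V$, and it maps $\overline V$ properly into $E\sm\{0\}$.
\end{lem}
\begin{proof}
Since $n\geq3$, two open half-spaces which meet contain a common line. No line lies in a union of two past cones. Hence the lifts of two admissible half-spaces agree on their intersection, and $D$ is injective on $V$. For the same reason, if $\eta V$ meets $V$ for some $\eta\in\Gamma$, then $\eta U$ meets $U$, and so $\eta\in\langle\delta\rangle$.

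Consider a lifted Euclidean ball of radius $2\varepsilon$. A translate of $V$ meeting the concentric ball of radius $\varepsilon$ contains half of an $\varepsilon$-ball inside the larger ball. By volume, only finitely many translates do so. The translates are thus disjoint and locally finite, and $\overline V/\langle\delta\rangle$ is compact.

Suppose that a point of $\overline V$ lies over $0$, and lift a ball $B$ around it. This lift meets admissible lifts arbitrarily near its center. Some such half-space $H$ has $H\cap B\not\subset J^-(0)$. The lift of $B$ then agrees with $U$ over the connected set $B\sm J^-(0)$, contradicting the puncture at $0$. So $D(\overline V)\subset E\sm\{0\}$. Properness follows because $\langle\delta\rangle$ acts properly on $E\sm\{0\}$ and cocompactly on $\overline V$.
\end{proof}

In particular, over any compact subset of $E\sm\{0\}$, the points of $V$ are centers of lifted balls of a uniform radius.

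\subsection{Filling the past cone}

\begin{lem}\label{fill}
The inverse of $D|_U$ extends to a lift of $E\sm\{0\}$.
\end{lem}
\begin{proof}
Consider the action of $\delta$ on the hyperbolic space of past timelike rays.

Suppose first that it has a fixed point. Then $\delta$ is a similarity for some Euclidean norm. There is therefore $\varepsilon>0$ such that every $y\in V$ is the center of a lifted ball of radius $\varepsilon|Dy|$. Let $H$ be admissible with $0\in\partial H$. The lifted balls centered in the lift of $H$ are compatible, because two intersecting balls meet on the segment joining their centers. They cover every linear half-space close to $H$. So the admissible linear half-spaces form an open subset of a sphere. This subset is nonempty, and it is closed because a limit half-space lies in $D(V)$. Hence $D(V)=E\sm\{0\}$.

Otherwise there is a closed past null ray $\rho$ to which $\delta^{-j}$ attracts all past timelike rays as $j\to+\infty$, locally uniformly. The map $\overline U/\langle\delta\rangle\to(E\sm\{0\})/\langle\delta\rangle$ is injective with compact domain, and it is the restriction of a local diffeomorphism. It is therefore injective on a neighborhood. So the inverse of $D|_U$ extends to a lift $s'$ of a connected open set $E\sm O$, where
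\[O=\{0\}\cup\bigcup_{j\in\Z}\delta^jO_0,\qquad O_0\subset I^-(0)\text{ compact}.\]

Let $\lambda$ be a linear form which is negative on $\rho\sm\{0\}$. Then $O\cap\{\lambda\geq0\}$ is compact, so $H_c=\{\lambda>c\}$ is admissible for large $c$. Let $c_0$ be the infimum of the $c\geq0$ for which it is admissible. Then $H_{c_0}$ is admissible too.

Suppose that $c_0>0$. By Lemma \ref{proper}, the lift of $H_{c_0}$ extends to its closure. Outside a large ball it agrees with $s'$. From each point of $\partial H_{c_0}$, draw a segment in a fixed outward direction. If their common length is small, all these segments lift: by $s'$ outside a large ball, and by compactness inside it. This makes some $H_c$ with $c<c_0$ admissible, a contradiction. Hence $c_0=0$.

The half-spaces $\{\lambda>0\}$ cover $E\sm\rho$, so $V$ gives a lift of $E\sm\rho$. It agrees with $s'$ on $E\sm(O\cup\rho)$, which is connected because $\rho$ has codimension at least $2$. Since $O\cap\rho=\{0\}$, the two lifts together cover $E\sm\{0\}$.
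\end{proof}

\begin{proof}[Proof of Theorem \ref{similarity}]
The lift in Lemma \ref{fill} is $\delta$-equivariant, since it is so over $D(U)$. Its image in $\tM/\langle\delta\rangle$ is open and compact, hence everything. So $D$ is a diffeomorphism from $\tM$ onto $E\sm\{0\}$.
\end{proof}

\end{document}
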